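\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newcommand{\ex}{\mathfrak}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathcal N}
\newcommand{\ol}{\overline}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]

\begin{document}

\title{Fiber products of exploded fibrations in linear coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Exploded fibrations were introduced by Parker in order to treat certain degenerations from the theory of holomorphic curves as smooth families. Their intersection theory rests on his theorem that transverse morphisms $f$ and $g$ have a fiber product whenever the fiber product of their bases has ordinary corners. We give a short proof which needs no refinements, no blowups and no patching of exploded fibrations. One change of coordinates makes the equation $f=g$ linear, and what remains is to intersect a cone with a subspace.

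Sections \ref{log} and \ref{exfib} recall the definitions. The coordinates are constructed in section \ref{linear}, and the theorem is proved in section \ref{fiber product}. Section \ref{strict} shows that two global conditions in the original definition must be dropped for the theorem to be true, and determines when they can be kept.
\end{abstract}

\maketitle

\section{Introduction}

Two maps of smooth manifolds $f:A\to C$ and $g:B\to C$ are transverse if the images of $df$ and $dg$ span the tangent space of $C$ wherever $f(a)=g(b)$. The solutions of this equation then form a manifold, because $f-g$ is linear in suitable local coordinates.

In the presence of corners, the solutions can look much worse. If $A=B=C=[0,\infty)$, $f(r_1)=r_1^2$ and $g(r_2)=r_2^3$, they form a cusp. In the coordinates $x_i=-\log r_i$, however, this cusp is the line $2x_1=3x_2$. The line meets the positive quadrant in the ray through $(3,2)$, and this ray gives the parametrization $(r_1,r_2)=(\rho^3,\rho^2)$ by a manifold with boundary. If $f$ is multiplied by a positive smooth function $e^{-h}$, the equation becomes $2x_1+h=3x_2$. It is linear again once $x_1$ is replaced by $x_1+h/2$.

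As a second example, take the equation $r_1r_2=r_3r_4$. The hyperplane $x_1+x_2=x_3+x_4$ meets the positive orthant in the cone over a square, which is not the cone of an ordinary corner. Some condition on these cones is therefore needed.

An exploded fibration records such cones in its base. Its fibers are affine bundles over manifolds with corners, and the cone at a corner of a fiber is also a tangent cone of the base. In \cite[Theorem 7.1]{fibrations}, Parker states that transverse morphisms have a fiber product under a condition on the bases which excludes our second example. His argument first treats the inverse image of a point, by locally subdividing the base and passing to a refinement. It then patches such inverse images over charts of the target. It depends on the existence and lifting theorems for refinements \cite[section 4.2]{fibrations}, which are proved using blowups and an induction on codimension.

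We prove the theorem by treating the general case like the first example. The fiber product is defined directly by the equation $f=g$, in the base and in each fiber. In linear coordinates, the corners of the new base and of the new fibers are described by the same cone $\sigma\cap K$, where $K$ is a subspace. The axioms which tie the base to the fibers then reduce to listing the faces of this cone. The only analysis needed is the inverse function theorem in Euclidean space, used once.

There are related theorems in other categories. Parker proved one for exploded manifolds in \cite[section 9]{manifolds}, after establishing an implicit function theorem for exploded charts. Kottke and Melrose proved one for manifolds with corners \cite[Theorem B]{KM}, through their theory of binomial subvarieties, and Joyce extended it to generalized corners in \cite[section 4.3]{Joyce}. We use none of these results, but we borrow ideas. Lemma \ref{straighten} is an additive version of the local binomial form of Kottke and Melrose. Taking the closure of the interior solutions follows \cite{KM} and \cite{Joyce}. Working with $f-g$ and separating the components of fibers both come from \cite{fibrations}. What is added here is the use of one chart for the base and the fibers together, which makes refinements unnecessary.

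The original statement needs one correction. The definition in \cite{fibrations} asks for finitely many strata, and asks that each attaching map be defined on a whole stratum. Transverse fiber products preserve neither condition, and with either one imposed the theorem has counterexamples. We therefore drop these two conditions, and prove the theorem with its original hypotheses and conclusion as Theorem \ref{main}. Nothing is lost by doing so: Proposition \ref{comparison} shows that whenever a fiber product exists under the literal definition, it is the one constructed here.

\section{Log smooth spaces and their normal neighborhood bundles}\label{log}

This section and the next restate the definitions of \cite{fibrations} in coordinates. Manifolds are second countable, and may have components of different dimensions.

Let $V$ be a real vector space with a lattice. Rational subspaces always carry the induced lattice. Call a cone $\sigma\subset V$ \emph{standard} if $\sigma=\{x_1\geq0,\dotsc,x_k\geq0\}$ for some integral coordinates $x=(x_1,\dotsc,x_m)$ on $V$. For a face $\phi$ of $\sigma$, possibly $\sigma$ itself, write $\phi^\circ$ for its relative interior and $\R\phi$ for its span.

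The model $U_\sigma\times\R^n$ has interior $V\times\R^n$, with coordinates $(x,s)$. This interior projects to the manifold with corners $[0,\infty)^k\times\R^n$, whose coordinates are $(r,s)$ with $r_i=e^{-x_i}$. The log smooth functions are those which, locally on this manifold with corners, have the form
\[\alpha\cdot x+h(r,s),\qquad \alpha\in\Z^m,\quad h\text{ smooth}.\]

\begin{defn}
A \emph{log smooth space} $M$ consists of a manifold with corners $\ol M$, a bundle $M^\circ$ over the interior of $\ol M$, and a sheaf on $\ol M$ of functions on $M^\circ$, all locally isomorphic to the models above. A \emph{log smooth map} $u:M\to N$ is a continuous map $\bar u:\ol M\to\ol N$ with a lift $M^\circ\to N^\circ$ which pulls back log smooth functions to log smooth functions.
\end{defn}

A chart is \emph{centered} at $w\in\ol M$ if $w$ is the point $r=0$, $s=0$. Near the center of a chart with cone $\sigma$, the log smooth maps to a chart with cone $\sigma'$ are exactly the maps
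\begin{equation}\label{form}
u(x,s)=\bigl(Ex+h_1(r,s),\,h_2(r,s)\bigr),\qquad E\text{ integral},\quad E\sigma\subset\sigma',
\end{equation}
with $h_1$ and $h_2$ smooth. Indeed, this form is forced because the coordinates $x',s'$ of the target pull back to log smooth functions, while $r',s'$ pull back to continuous functions on $\ol M$. Conversely, \eqref{form} makes $r',s'$ smooth functions of $(r,s)$.

In a chart centered at $w$, the local corner $\{r_i=0,\ i\in I\}$ corresponds to the face $\phi$ of $\sigma$ on which $x_i=0$ for all $i\leq k$ outside $I$. The pairs $(w,\phi)$ form a manifold with corners, whose components are the \emph{strata} of $M$. The point $(w,\phi)$ is interior to its stratum exactly when $\phi=\sigma$.

\begin{defn}
The \emph{normal neighborhood bundle} $\N_SM$ of a stratum $S$ is the log smooth space over $S$ with the chart $U_{\sigma+\R\phi}\times\R^n$ at $(w,\phi)$. Functions, maps and changes of chart are restricted to it by keeping their linear terms, and setting $r_i=0$ for $i\in I$ in their smooth terms.
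\end{defn}

Write $\N M$ for the disjoint union of the spaces $\N_SM$, and $\N u:\N M\to\N N$ for the restriction of a map $u$. In charts centered at $w$ and $\bar u(w)$, the map $\N u$ sends $(w,\phi)$ to $(\bar u(w),\phi')$, where $\phi'$ is the face whose relative interior contains $E\phi^\circ$.

\section{Exploded fibrations}\label{exfib}

We regard the base as the disjoint union of its closed strata, and record the maps between strata by their germs.

\begin{defn}\label{fibration}
An \emph{exploded fibration} $\ex B$ consists of the following data.
\begin{enumerate}
\item An integral affine manifold with corners $B$, whose components are called strata. Near each point, $B$ is identified with its tangent cone there, which is standard.
\item A family of connected log smooth spaces $M_b$, $b\in B$, with a flat connection. The group $T_bB$ acts on $M_b$ compatibly with parallel transport, and $M_b$ is equivariantly isomorphic to $T_bB\times\ol M_b$.
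\item A collection of \emph{inclusions} $\iota:b\to b'$. Each is a germ at $b$ of an integral affine isomorphism from $B$ onto a face of the tangent cone at $b'$. It comes with an isomorphism $\iota^\dag:M_{b'}\to\N_SM_b$ for some stratum $S$ of $M_b$, which is said to belong to $\iota$.
\end{enumerate}
The inclusions satisfy three axioms.
\begin{enumerate}
\item[(a)] Each face at $b'$ is the image of exactly one inclusion. Each stratum of $M_b$ belongs to exactly one inclusion out of $b$.
\item[(b)] Identities and composites are inclusions, and $(\iota_1\iota_2)^\dag$ is $\iota_1^\dag$ followed by the restriction of $\iota_2^\dag$. An inclusion remains an inclusion when $b$ is moved, and $\iota^\dag$ commutes with parallel transport.
\item[(c)] The map $\iota^\dag$ is equivariant with respect to $d\iota$. If $b$ is an interior point and $(w,\phi)\in S$, the action of $T_{b'}B$ identifies the tangent cone at $b'$ with $\phi$.
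\end{enumerate}
\end{defn}

In \cite{fibrations}, the last condition is phrased as saying that inward vectors act outward, so that the tangent cone lies in $\phi$. This is equivalent. Modulo $T_bB$, both cones are simplicial of the same dimension. By (a) and (b), each edge of the first acts along the fibers of the normal neighborhood bundle of a boundary hypersurface, and so is an edge of the second.

\begin{defn}
A \emph{morphism} $f:\ex B\to\ex C$ is an integral affine map $f:B\to C$ taking interior points to interior points, together with log smooth maps $f_b:M_b\to M_{f(b)}$. These must be equivariant with respect to $df$ and commute with parallel transport. For each inclusion $\iota:b\to b'$ there must be an inclusion $f(\iota):f(b)\to f(b')$ such that
\begin{equation}\label{compatible}
f\circ\iota=f(\iota)\circ f,\qquad \N f_b\circ\iota^\dag=f(\iota)^\dag\circ f_{b'}.
\end{equation}
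\end{defn}

Note that either equation determines $f(\iota)$. Its image is the smallest face containing the image of $f\circ\iota$, and its stratum is the one into which $\N f_b$ sends the stratum of $\iota$. Note also that the product $\ex A\times\ex B$ exists: take products of bases, fibers and inclusions.

\begin{defn}
An exploded fibration is \emph{strict} if its inclusions are the germs of finitely many embeddings of one stratum into another.
\end{defn}

The strict exploded fibrations form a full subcategory, which is the category literally defined in \cite{fibrations}.

\section{Linear coordinates}\label{linear}

\begin{lem}\label{straighten}
Let $F=Lx+h(r,s)$ be a map to $\R^N$ with log smooth components, defined near the center of $U_\sigma\times\R^n$. Suppose that $h(0,0)\in LV$ and that $(L,\partial_sh(0,0))$ is surjective. Then there is a chart with the same center and cone in which
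\[F=Lx+s'',\]
where $s=(s',s'')$ and $s''$ ranges over a complement $H$ of $LV$. In this chart, the zero set of $F$ is $\ker L\times\R^{n'}$, where $n'=n-\dim H$.
\end{lem}

\begin{proof}
Write $h=Lv+h''$, with $v$ and $h''$ smooth maps to $V$ and $H$. Then $h''(0,0)=0$ and $\partial_sh''(0,0)$ maps onto $H$. Choose $n'$ of the coordinates $s$, denoted $s'$, so that $s\mapsto(s',h''(0,s))$ has invertible derivative at $0$. Put
\[\tilde x=x+v(r,s),\qquad \tilde s=(s',h''(r,s)),\qquad\text{so that}\quad\tilde r_i=r_ie^{-v_i(r,s)}.\]
The derivative of $(r,s)\mapsto(\tilde r,\tilde s)$ at the origin is block triangular with invertible diagonal blocks. Extend $v$ and $h''$ smoothly to negative $r_i$. By the inverse function theorem this map is a local diffeomorphism, and it preserves the sign of each $r_i$. So $v$ and $s$ are smooth functions of $(\tilde r,\tilde s)$, and both the change of coordinates and its inverse have the form \eqref{form} with $E$ the identity. Finally, $F=L\tilde x+h''$.
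\end{proof}

\begin{lem}\label{subspace}
Let $K\subset V$ be a rational subspace which meets $\sigma^\circ$, and suppose that $\tau=\sigma\cap K$ is a standard cone in $K$. Let
\[e:U_\tau\times\R^{n'}\longrightarrow U_\sigma\times\R^n\]
be the log smooth map given by the inclusion $K\times\R^{n'}\subset V\times\R^n$.
\begin{enumerate}
\item The map $\bar e$ takes center to center, and is a homeomorphism onto the closure of the projection of $K\times\R^{n'}$.
\item A log smooth map to $U_\sigma\times\R^n$ which takes the interior into $K\times\R^{n'}$ factors uniquely through $e$.
\item The rule $\phi\mapsto\psi=\phi\cap K$ is a bijection from the faces of $\sigma$ for which $K$ meets $\phi^\circ$ to the faces of $\tau$. Moreover, $\psi^\circ=\phi^\circ\cap K$ and $(\sigma+\R\phi)\cap K=\tau+\R\psi$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Write $\tau=\{\xi_1\geq0,\dotsc,\xi_l\geq0\}$ in integral coordinates, and put $\rho_j=e^{-\xi_j}$. None of $x_1,\dotsc,x_k$ vanishes on $K$, so each $r_i$ is a nonconstant monomial in $\rho$, and center goes to center. Each facet of $\tau$ is cut out by one of the inequalities $x_i\geq0$, so each $\rho_j$ is a positive power of some $r_i$. Thus $\bar e$ has a continuous left inverse, and is a closed embedding. The interior is dense in its domain.

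(2) Write the map as in \eqref{form}. Modulo $K$ we have $Ex\equiv-h_1$. So $E$ is bounded modulo $K$ on a translate of a cone with nonempty interior, and hence takes values in $K$. Then $h_1$ takes values in $K$, and $E$ takes the cone of the domain into $\tau$. The same formula therefore defines a log smooth map to $U_\tau\times\R^{n'}$. It is unique because $e$ is injective.

(3) Two points of $\sigma$ lie in the relative interior of the same face exactly when the same coordinates among $x_1,\dotsc,x_k$ vanish at them, and likewise for $\tau$. This gives the bijection and the formula for $\psi^\circ$. For $v\in\psi^\circ$, the last identity reads $(\sigma+\R v)\cap K=\tau+\R v$, which holds because $v\in K$.
\end{proof}

\section{Fiber product}\label{fiber product}

\begin{defn}
Morphisms $\ex A\xrightarrow{f}\ex C\xleftarrow{g}\ex B$ are \emph{transverse} if the maps $f_a:M_a^\circ\to M_c^\circ$ and $g_b:M_b^\circ\to M_c^\circ$ are transverse for all interior points $a\in A$ and $b\in B$ with $f(a)=g(b)=c$.
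\end{defn}

\begin{thm}\label{main}
Let $\ex A\xrightarrow{f}\ex C\xleftarrow{g}\ex B$ be transverse. Suppose that whenever strata $A_j$ and $B_i$ contain points $a$ and $b$ with $f(a)=g(b)$ and $f_a(M_a^\circ)\cap g_b(M_b^\circ)\neq\emptyset$, the set
\[\{(a,b)\in A_j\times B_i: f(a)=g(b)\},\]
with its induced integral affine structure, is locally modeled on open subsets of $[0,\infty)^n$.

Then the fiber product exists. That is, there is an exploded fibration $\ex P$ with morphisms to $\ex A$ and $\ex B$ which agree in $\ex C$, and every pair of morphisms $\ex D\to\ex A$, $\ex D\to\ex B$ which agree in $\ex C$ factors through a unique morphism $\ex D\to\ex P$.
\end{thm}

\begin{proof}
Put $\ex X=\ex A\times\ex B$, and regard $f$ and $g$ as morphisms $\ex X\to\ex C$. We must construct their equalizer.

\medskip\noindent\emph{The base.}
Let $Q\subset X$ be the closure of the set of interior points at which $f=g$. Near any of its points, the set $\{f=g\}$ is the intersection of the tangent cone of $X$ with $\ker(df-dg)$, which is convex. So $Q$ is a union of components of $\{f=g\}$, and a point of $\{f=g\}$ lies in $Q$ exactly when this kernel meets the interior of the tangent cone.

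For $q\in Q$, let $Z_q^\circ\subset M_q^\circ$ be the set where $f_q=g_q$, and let $\ol Z_q$ be the closure of its projection to $\ol M_q$. Parallel transport along $Q$ commutes with $f$ and $g$, so it preserves these sets. It also shows that transversality holds at every $q\in Q$. By hypothesis, the tangent cone of $Q$ is standard wherever $Z_q^\circ\neq\emptyset$.

Call an inclusion $\iota:q\to q'$ \emph{admissible} if $q,q'\in Q$ and $f(\iota)=g(\iota)$.

\smallskip
(A) \emph{Let $q'\in Q$. An inclusion $\iota:q\to q'$ with image $\phi$ is admissible exactly when $\ker(df-dg)$ meets $\phi^\circ$. It then identifies $Q$ near $q$ with $\phi\cap\ker(df-dg)$.}
\smallskip

If the kernel meets $\phi^\circ$, then $f(\phi)$ and $g(\phi)$ lie in the same smallest face, so $f(\iota)=g(\iota)$. Whenever $f(\iota)=g(\iota)$, the first equation of \eqref{compatible} shows that $\iota$ identifies $\{f=g\}$ near $q$ with $\phi\cap\ker(df-dg)$. In that case $q\in Q$ exactly when the kernel meets $\phi^\circ$. This proves (A).

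The condition $f(\iota)=g(\iota)$ can be read from the strata of the fibers, so it is unchanged when $q$ moves in $Q$. While it holds, $q'$ stays in one component of $\{f=g\}$. Admissibility is therefore unchanged too, and in the next two steps we may move $q$ to an interior point of $X$.

\medskip\noindent\emph{The fibers.}
Let $w\in\ol M_q$ be a point where $\bar f_q=\bar g_q$, as is every point of $\ol Z_q$. In charts centered at $w$ and at its image, write
\[F=f_q-g_q=Lx+h(r,s),\qquad K=\ker L.\]
Let $\sigma$ be the cone at $w$, let $\phi$ be a face of $\sigma$, and let $\iota:q\to q'$ be the inclusion whose stratum contains $(w,\phi)$.

\smallskip
(B) \emph{$K$ meets $\phi^\circ$ exactly when $\iota$ is admissible and $\N f_q$ and $\N g_q$ send $(w,\phi)$ to the same point. In this case $\iota^\dag$ identifies $f_{q'}-g_{q'}$ near $(w,\phi)$ with the restriction of $F$.}
\smallskip

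If $K$ meets $\phi^\circ$, the linear terms of $f_q$ and $g_q$ agree at a point of $\phi^\circ$, so the two images of $(w,\phi)$ coincide. Whenever they coincide, $f(\iota)=g(\iota)$, and the second equation of \eqref{compatible} identifies $f_{q'}-g_{q'}$ with the restriction of $F$. By axiom (c) and equivariance, $df-dg$ on the tangent cone at $q'$ is then $L$ on $\phi$. So $q'\in Q$ exactly when $K$ meets $\phi^\circ$. This proves (B).

\smallskip
(C) \emph{$w\in\ol Z_q$ exactly when $K$ meets $\sigma^\circ$ and $h(0,0)\in LV$. In this case $\tau=\sigma\cap K$ is standard, and $F=Lx+s''$ in some chart centered at $w$.}
\smallskip

Suppose that the projections of zeros $(x,s)$ of $F$ converge to $w$. Then $Lx\to-h(0,0)$, so $h(0,0)\in LV$. Also $x$ stays at a bounded distance from $K$ while $x_1,\dotsc,x_k\to\infty$, so $K$ meets $\sigma^\circ$. Conversely, assume these two conditions and apply (B) with $\phi=\sigma$. We find that $q'\in Q$, and that $f_{q'}-g_{q'}=Lx+h(0,s)$ has a zero with $s=0$. Hence the tangent cone of $Q$ at $q'$, which is $\tau$, is standard. Transversality at this zero is the remaining hypothesis of Lemma \ref{straighten}, which supplies the chart. In that chart $Z_q^\circ=K\times\R^{n'}$, so $w\in\ol Z_q$ by Lemma \ref{subspace}(1). This proves (C).

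By Lemma \ref{subspace}(1), the models $U_\tau\times\R^{n'}$ now give charts covering $\ol Z_q$. By Lemma \ref{subspace}(2), these charts are compatible. We obtain a log smooth space $Z_q$ and a map $e:Z_q\to M_q$, through which every log smooth map equalizing $f_q$ and $g_q$ factors uniquely.

The subgroup $T_qQ=\ker(df-dg)$ of $T_qX$ acts on $Z_q$. In our charts it is the largest subspace contained in $\tau$, so its orbits are the fibers of $Z_q^\circ$. Compose $Z_q\to M_q\cong T_qX\times\ol M_q\to T_qX$ with an integral projection onto $T_qQ$. The result is equivariant and log smooth, so it gives an isomorphism $Z_q\cong T_qQ\times\ol Z_q$.

\medskip\noindent\emph{The normal neighborhood bundles.}

\smallskip
(D) \emph{The maps $\N e$ and $\iota^\dag$ identify $\N Z_q$ with the disjoint union of the spaces $Z_{q'}$, taken over all admissible $\iota:q\to q'$.}
\smallskip

Both sides map injectively into $\N M_q$. By Lemma \ref{subspace}(3), the first lies over the points $(w,\phi)$ for which $w\in\ol Z_q$ and $K$ meets $\phi^\circ$. At such a point $\iota$ is admissible by (B), and $f_{q'}-g_{q'}$ is still $Lx+s''$ in the chart given by (C). So $Z_{q'}$ and $\N Z_q$ have the same chart there, with cone $(\sigma+\R\phi)\cap K=\tau+\R\psi$.

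Conversely, let $\iota$ be admissible and let $(w,\phi)\in\ol Z_{q'}$. Then $K$ meets $\phi^\circ$ by (B), and we need $w\in\ol Z_q$. As $\ol Z_q$ is closed, we may assume that $(w,\phi)$ is the projection of a point of $Z_{q'}^\circ$. Then $\phi=\sigma$ and $Lx+h(0,0)$ has a zero, so (C) applies. This proves (D).

\medskip\noindent\emph{The fiber product.}
Let $P$ be the set of pairs $(q,Z)$, where $q\in Q$ and $Z$ is a component of $Z_q$. Parallel transport makes $P$ a covering space of a union of components of $Q$, all of whose tangent cones are standard. Take $Z$ as the fiber over $(q,Z)$. The inclusions $(q,Z)\to(q',Z')$ are the admissible $\iota:q\to q'$ with $\iota^\dag(Z')\subset\N Z$.

By (A) and Lemma \ref{subspace}(3), each face of $Q$ at $q'$ comes from exactly one admissible $\iota$, and by (D) the component $Z'$ then determines $Z$. Again by (D), each stratum of $Z$ comes from exactly one pair $(\iota,Z')$. This is axiom (a). The two cones in axiom (c) are both $\phi\cap K$. Admissibility is preserved by composition and by motion in $Q$, and the remaining conditions are identities inherited from $\ex X$. So we have an exploded fibration $\ex P$, with a morphism $\ex P\to\ex X$ which equalizes $f$ and $g$.

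Finally, let $u:\ex D\to\ex X$ satisfy $fu=gu$. It takes interior points into $Q$, so $u(D)\subset Q$. Each $u_d$ factors uniquely through $Z_{u(d)}$, and lands in one component $Z(d)$ because $M_d$ is connected. A lift of $u$ must therefore send $d$ to $(u(d),Z(d))$ and act on fibers by these factorizations, which proves uniqueness. This map of bases is continuous because $u$ commutes with parallel transport, and so is integral affine. For any inclusion $\kappa$ of $\ex D$, the inclusion $u(\kappa)$ is admissible because $fu=gu$. The identities required of a morphism are inherited from $u$, so the lift exists.
\end{proof}

\section{Strict exploded fibrations}\label{strict}

This section is not needed for Theorem \ref{main}. It compares that theorem with the literal reading of \cite{fibrations}.

\begin{prop}\label{comparison}
In Theorem \ref{main}, suppose that $\ex A$, $\ex B$ and $\ex C$ are strict. Then $f$ and $g$ have a fiber product among strict exploded fibrations if and only if $\ex P$ is strict, and in that case it is $\ex P$.
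\end{prop}

\begin{proof}
One direction holds because the subcategory is full. For the other, let $\ex P'$ be a fiber product among strict objects, and let $j:\ex P'\to\ex P$ be the induced morphism. Every morphism from a strict object to $\ex P$ lifts uniquely through $j$. In particular $j$ is bijective on points, meaning morphisms from a point. These are the interior points of fibers over interior points of the base, so by density they determine any morphism.

Take an interior point $p\in P$ and a chart $U$ of $M_p$ which is a coordinate box with cone $\sigma$. Form the strict exploded fibration with one stratum for each face $\phi$ of $\sigma$, namely the intersection of $\phi$ with a small ball around $0$. Its fiber is the normal neighborhood bundle of the corresponding corner of $U$. Axiom (c), the maps $\iota^\dag$ and parallel transport give a morphism from this object to $\ex P$, which is an open embedding on each stratum and each fiber. Every point of $P$ is the target of an inclusion from an interior point, so these morphisms cover all the fibers and inclusions of $\ex P$.

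Their lifts to $\ex P'$ agree on common points, and hence on overlaps. Since fibers are connected, they also agree on the base. They therefore define a morphism $\ex P\to\ex P'$. It is inverse to $j$ on points, so it is inverse to $j$.
\end{proof}

Note that if the strata of $A$ and $B$ are simply connected, then the spaces $Z_q$ have no monodromy. The strata of $P$ are then copies of components of $Q$, and its inclusions are restrictions of the embeddings of strata of $X$. In this case $\ex P$ is strict provided that it has finitely many strata, each with finitely many faces.

Each of the two conditions in the definition of strictness can fail for $\ex P$. In both examples below, $\ex C$ is the smooth manifold $\R$, with a point as its base, and $g$ is the inclusion of the point $0$.

For the first, let $f=\sin:\R\to\R$. Then $\ex P$ is the discrete set $\pi\Z$. Fibers are connected, so $\ex P$ has infinitely many strata.

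For the second, let $\Delta$ be the closed unit disk with coordinates $(y_1,y_2)$. Let $\ex A$ have the two strata $\R/\Z$ and $\R/\Z\times[0,\infty)$, with fibers $\R\times\Delta$ and $\R\times\N_{\partial\Delta}\Delta$, and with monodromy induced by $(y_1,y_2)\mapsto(-y_1,y_2)$. This is strict, because $\partial\Delta$ is connected. The function $f=y_2$ is a morphism transverse to $g$, and the condition on the bases holds. The fiber of $\ex P$ over the circle is $\R\times[-1,1]$, and monodromy exchanges its two ends. The inclusion belonging to one end is therefore not defined on the whole circle, but only on its double cover.

By Proposition \ref{comparison}, neither pair of morphisms has a fiber product among strict exploded fibrations.

\end{document}
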